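\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\PECVC}{\textsc{$p$-Edge-Connected Vertex Cover}}
\newcommand{\PVCVC}{\textsc{$p$-Connected Vertex Cover}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{\sffamily #1}\ }
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{#1\\
\textsf{Input:} #2\\ \textsf{Parameter:} $k$\\ \textsf{Problem:} #3}}\end{center}}

\title{$p$-Edge/Vertex-Connected Vertex Cover in Time $2^{\cO(k\log p)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einarson, Gutin, Jansen, Majumdar and Wahlstr\"om showed how to find a $p$-edge-connected vertex cover of size at most $k$ in time $2^{\cO(pk)}n^{\cO(1)}$, and a $p$-vertex-connected one in time $2^{\cO(k^2)}n^{\cO(1)}$. They asked whether the second problem has a single-exponential algorithm. We solve the first problem in deterministic time $2^{\cO(k\log p)}n^{\cO(1)}$, even when $p$ is part of the input. We solve the second within the same bound whenever $k\ge p^4\log p$, and hence for every fixed $p$, which answers their question. For fixed $p$, neither problem can be solved in time $2^{o(k)}n^{\cO(1)}$ unless FPT $=$ W[1]. Replacing $\log p$ by $o(\log p)$ would solve every binary constraint satisfaction problem with $m$ constraints and domain size $d$ in time $f(m)d^{o(m)}$. Our algorithms express rooted connectivity by one determinant with $\cO(k)$ rows, using the GM-MDS theorem from coding theory.
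\end{abstract}

\section{Introduction}

A \emph{vertex cover} of a graph is a set of vertices that meets every edge. In \textsc{Connected Vertex Cover} we look for a cover of size at most $k$ that also induces a connected subgraph. Cygan~\cite{Cygan} solved this problem in time $2^kn^{\cO(1)}$ on $n$-vertex graphs. Einarson et al.~\cite{EGJMW} introduced two variants in which the cover has to stay connected after any $p-1$ of its edges, or of its vertices, have failed.

\problembox{\PECVC}{A simple graph $G$ and an integer $k$.}{Is there a vertex cover $S$ with $|S|\le k$ such that $G[S]$ is $p$-edge-connected?}
\problembox{\PVCVC}{A simple graph $G$ and an integer $k$.}{Is there a vertex cover $S$ with $|S|\le k$ such that $G[S]$ is $p$-connected?}

Their main theorem is a $2^{\cO(pk)}n^{\cO(1)}$-time algorithm for the first problem. For the second they obtained time $2^{\cO(k^2)}n^{\cO(1)}$ and left the existence of a single-exponential algorithm open. We know of no later improvement of either bound.

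\mypara{Our results.} Throughout, $p\ge2$ may be part of the input unless we call it fixed, and the constants hidden by $\cO(\cdot)$ do not depend on $p$. Our first result makes the base of the exponential polynomial in $p$, where it was exponential before.

\begin{restatable}{theorem}{ThmEdge}\label{thm:edge}
For all $p\ge2$, \PECVC{} can be solved in deterministic time $2^{\cO(k\log p)}n^{\cO(1)}$.
\end{restatable}

The algorithm of~\cite{EGJMW} builds $p$ disjoint out-branchings, and therefore computes representative sets in a matroid of rank $\Theta(pk)$. We proceed differently. We show that in a simple $p$-edge-connected graph the vertices can be given capacities of \emph{constant average} without creating a cut of capacity less than $p$. The GM-MDS theorem~\cite{Lovett,YH} then turns the cut condition into the nonvanishing of a determinant with $\cO(k)$ rows. This determinant can be evaluated vertex by vertex with $p^{\cO(k)}$ states, which allows dynamic programming.

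The same determinant tests vertex connectivity from a set of $p$ roots. We connect the roots to each other by a second dynamic program and obtain the following answer to the question of Einarson et al.

\begin{restatable}{theorem}{ThmVertex}\label{thm:vertex}
For all $p\ge2$, \PVCVC{} can be solved in deterministic time $p^{\cO(k+p^4\log p)}n^{\cO(1)}$. This is $2^{\cO(k\log p)}n^{\cO(1)}$ whenever $k\ge p^4\log p$.
\end{restatable}

We have not been able to remove the term $p^4\log p$, which matters only if $p$ grows with $k$.

Our last theorem concerns the room for further improvement. In view of recent subexponential-time algorithms for classical NP-hard problems (see, e.g.,~\cite{HM}), we do not rely on the Exponential Time Hypothesis. An instance of \textsc{Binary CSP} has variables over a domain of size $d$ and $m$ constraints, each listing the allowed pairs of values of two variables. Exhaustive search solves it in time $d^{\cO(m)}$.

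\begin{restatable}{theorem}{ThmLower}\label{thm:lower}
The following hold for both \PECVC{} and \PVCVC.
\begin{enumerate}[(a)]
\item For every fixed $p\ge2$, there is no $2^{o(k)}n^{\cO(1)}$-time algorithm unless {\rm FPT $=$ W[1]}.
\item If there is an algorithm with running time $f(p)\,2^{k\cdot o(\log p)}n^{\cO(1)}$, then \textsc{Binary CSP} can be solved in time $f'(m)\,d^{o(m)}$ for some function $f'$.
\end{enumerate}
\end{restatable}

We also observe, without any assumption, that representative sets for these problems can require $p^{\Omega(k)}$ members when $p\le k/4$ (Proposition~\ref{prop:rep}).

\paragraph*{Related Work}
Eiben et al.~\cite{EMR} extended the method of~\cite{EGJMW} to $p$-edge-connected Steiner subgraphs of graphs of bounded degeneracy, again with the factor $2^{\cO(pk)}$. For the different problem of reaching a prescribed connectivity by adding $k$ edges, Korhonen and Thorup~\cite{KoT} proved fixed-parameter tractability, and Koana and Kumabe~\cite{KK} gave a single-exponential algorithm for $2$-connectivity.

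We use several known ideas. Algebraic tests of connectivity appear in the work of Linial et al.~\cite{LLW} and Cheung et al.~\cite{CLL}. Our search for a nonzero determinant is the basis computation of Raz and Shpilka~\cite{RS}, which is close to the rank-based approach~\cite{BCKN}. Small cuts in simple graphs of large minimum degree have large sides; this was exploited by Kawarabayashi and Thorup~\cite{KaT}. Small separators in minimal solutions of network design problems were used by Feldmann and Marx~\cite{FM}. Theorem~\ref{thm:lower}(a) extends a result of Kundu et al.~\cite{KPSXZ} for \textsc{Connected Vertex Cover}, and part (b) uses detecting families in the manner of Bonamy et al.~\cite{BKPSW} and Knop et al.~\cite{KPW}.

\paragraph*{Organization}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:fpt} develops the determinant and proves Theorems~\ref{thm:edge} and~\ref{thm:vertex}. The lower bounds are in Section~\ref{sec:hard}, and open problems are in Section~\ref{sec:conc}.

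\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and Graph Theory}

We write $[r]=\{1,\dots,r\}$ and $\nn=\{0,1,\dots\}$. Logarithms are binary, and $o(\cdot)$ is meant effectively. For $r,z\ge1$, the number of vectors in $\nn^r$ with coordinate sum at most $z$ is
\begin{equation}\label{eq:count}
\binom{r+z}{r}\le\min\{(3+3z/r)^r,\ (3+3r/z)^z\}.
\end{equation}

Undirected graphs are simple unless stated otherwise. For disjoint vertex sets $A,B$, let $e(A,B)$ be the number of edges between them. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The function $X\mapsto|N(X)|$ is submodular.

A graph is \emph{$p$-edge-connected} if it has at least two vertices and cannot be disconnected by deleting fewer than $p$ edges. It is \emph{$p$-connected} if it has more than $p$ vertices and cannot be disconnected by deleting fewer than $p$ vertices. The second property implies the first, and the first implies minimum degree at least $p$. We may therefore assume $p<k\le n$. Adding a vertex with at least $p$ neighbors to a $p$-connected graph leaves it $p$-connected~\cite{West}.

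\subsection{List Instances}

A \emph{list instance} consists of a graph on a set $H$ with $|H|\ge p$, a nonempty set $W$ of \emph{slots} disjoint from $H$, and for every slot a list of at most $n$ subsets of $H$. A \emph{realization} is a graph on $V=H\cup W$ obtained by choosing the neighborhood of each slot from its list.

\begin{lemma}\label{lem:list}
Each of the two problems reduces in time $2^{\cO(k)}n^{\cO(1)}$ to deciding, for list instances with $|V|\le k$, whether some realization is $p$-edge-connected (respectively, $p$-connected).
\end{lemma}

\begin{proof}
As in~\cite{EGJMW}, enumerate the at most $2^k$ minimal vertex covers $H$ of size at most $k$~\cite{MRR}, and test whether $H$ itself is a solution. A solution that properly contains $H$ can exist only if $|H|\ge p$, because $I=V(G)\setminus H$ is independent.

For each such $H$ and each $1\le s\le\min\{k-|H|,|I|\}$, construct in time $2^{\cO(s)}n^{\cO(1)}$ a family of maps $I\to[s]$ such that every $s$-subset of $I$ is mapped injectively by one of them~\cite{NSS}. Each map $f$ gives a list instance on $G[H]$ with $W=[s]$, in which slot $w$ has the list $\{N_G(x):f(x)=w\}$. Up to isomorphism, the realizations of these instances are exactly the graphs $G[H\cup S]$ with $S\subseteq I$ and $|S|=s$.
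\end{proof}

\subsection{Algebraic Tools}

We need the algebraic form of the GM-MDS conjecture of Dau et al.~\cite{DSY}, proved by Lovett and by Yildiz and Hassibi.

\begin{proposition}[\cite{Lovett,YH}]\label{prop:gmmds}
Let $S_1,\dots,S_\mu\subseteq[K]$ be sets of size $\mu-1$ such that $|A|+|\bigcap_{a\in A}S_a|\le\mu$ for every nonempty $A\subseteq[\mu]$. Then the polynomials $\prod_{b\in S_a}(x-t_b)$, $a\in[\mu]$, are linearly independent over the field $\mathbb{Q}(t_1,\dots,t_K)$ of rational functions.
\end{proposition}

Lovett states this over finite fields. The version over $\mathbb{Q}$ follows, since the determinant of the coefficient matrix is an integer polynomial in the $t_b$.

Let $\Omega_1,\dots,\Omega_k$ be finite alphabets. A function $F$ on the \emph{words} $\Omega_1\times\dots\times\Omega_k$ has \emph{width} $D$ if
\[
F(x_1,\dots,x_k)=\alpha^{\mathsf T}A_1(x_1)\cdots A_k(x_k)\beta
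\]
for some rational vectors $\alpha,\beta$ and rational $D\times D$ matrices $A_i(x)$. Widths add under sums of functions (take direct sums) and multiply under products (take Kronecker products).

We describe such functions by \emph{scans}. A scan reads the word from left to right and keeps one of $D$ states, together with a value that is initially $1$. Depending on the position, the letter and the state, it either rejects or moves to a new state and multiplies the value by a rational number. It may also reject on account of its final state. Rejection means value $0$. The value of a scan is a function of width $D$.

\begin{lemma}[cf.~\cite{RS}]\label{lem:basis}
Given $\alpha$, $\beta$ and all matrices $A_i(x)$, one can decide in polynomial time whether $F$ is nonzero on some word.
\end{lemma}

\begin{proof}
Associate with a prefix $x_1,\dots,x_i$ the vector $\alpha^{\mathsf T}A_1(x_1)\cdots A_i(x_i)$. For $i=0,\dots,k$ we keep at most $D$ prefixes of length $i$ whose vectors span those of all prefixes of this length. To pass from $i$ to $i+1$, extend every kept prefix by every letter and select a basis by Gaussian elimination. By linearity, $F$ is nonzero on some word if and only if it is nonzero on a kept word. Each kept vector is a product of $\alpha$ and at most $k$ input matrices, so all numbers have polynomial length.
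\end{proof}

\section{FPT Algorithms}\label{sec:fpt}

By Lemma~\ref{lem:list} we may fix a list instance, and from now on $k=|V|$. Sections~\ref{sec:det} and~\ref{sec:scan} are common to both problems.

\subsection{Rooted Connectivity as a Determinant}\label{sec:det}

Fix a \emph{root set} $R\subseteq H$ and integer \emph{capacities} $1\le c_v\le p$, $v\in V$, with $\sum_{v\in R}c_v=p$. Put $V^\circ=V\setminus R$ and $K=\sum_{v\in V}c_v$. We want to find a realization $\Gamma$ in which
\begin{equation}\label{eq:cut}
\sum_{u\in V\setminus X}\min\{c_u,\ e(\{u\},X)\}\ \ge\ p\qquad\text{for every nonempty }X\subseteq V^\circ.
\end{equation}

Let each vertex $v$ \emph{own} a set $\Pi_v$ of $c_v$ new elements, called \emph{ports}. We write $\Pi(X)=\bigcup_{v\in X}\Pi_v$, $\Pi=\Pi(V)$ and $\Pi^\circ=\Pi(V^\circ)$, so that $|\Pi^\circ|=K-p$. A \emph{supply} in $\Gamma$ assigns to every $v\in V^\circ$ a set $B_v$ of $p$ ports, owned by $p$ distinct neighbors of $v$. Put $B(X)=\bigcup_{v\in X}B_v$. The supply is \emph{good} if $|B(X)\setminus\Pi(X)|\ge p$ for every nonempty $X\subseteq V^\circ$.

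The next proof follows an argument of Lov\'asz~\cite{Lovasz} on minimal digraphs.

\begin{lemma}\label{lem:supply}
A realization $\Gamma$ satisfies~\eqref{eq:cut} if and only if it has a good supply.
\end{lemma}

\begin{proof}
For $u\notin X$, the set $B(X)$ contains at most $\min\{c_u,e(\{u\},X)\}$ ports of $u$. So a good supply implies~\eqref{eq:cut}.

Conversely, assume~\eqref{eq:cut}. Form a digraph whose nodes are a source $\rho$, the vertices of $V^\circ$, the ports, and the ordered pairs $(u,v)$ with $uv\in E(\Gamma)$ and $v\in V^\circ$. Each port has one entering arc, which comes from its owner, or from $\rho$ if the owner is in $R$. Each pair $(u,v)$ has an entering arc from every port of $u$ and one leaving arc, to $v$.

Call a set $Q$ of nodes \emph{relevant} if $\rho\notin Q$ and $X=Q\cap V^\circ$ is nonempty. For each $u\in V\setminus X$ there are $\min\{c_u,e(\{u\},X)\}$ arc-disjoint paths of length three through ports of $u$ that start outside $Q$ and end in $X$. Paths for different $u$ are arc-disjoint. Hence at least $p$ arcs enter every relevant set. Let $D$ be an arc-minimal spanning subdigraph with this property.

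Fix $v\in V^\circ$. By Menger's theorem, $D$ contains $p$ arc-disjoint paths from $\rho$ to $v$. We claim that they use every arc $f$ of $D$ that enters a pair $(u,v)$. By minimality, $f$ enters a relevant set $Q$ that is entered by exactly $p$ arcs. If $v\notin Q$, then $Q\setminus\{(u,v)\}$ is relevant and is entered by fewer than $p$ arcs, which is impossible. So $v\in Q$, and the $p$ paths use all arcs entering $Q$. This proves the claim.

Each of the $p$ paths ends with a port of some $u$, the pair $(u,v)$, and $v$, and these $p$ vertices $u$ are distinct. Let $B_v$ consist of these ports. This defines a supply. For nonempty $X\subseteq V^\circ$, consider the relevant set formed by $X$, $\Pi(X)$, $B(X)$ and all pairs $(u,v)$ with $v\in X$. By the claim, every arc of $D$ entering this set has its head in $B(X)\setminus\Pi(X)$. A port has at most one entering arc, so $|B(X)\setminus\Pi(X)|\ge p$.
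\end{proof}

A \emph{labeling} consists of a \emph{color} $\kappa(v)\in\nn$ for each vertex and a number $j_b\in\nn$ for each port. A port $b$ inherits the color $\kappa_b$ of its owner. The \emph{weight} of the labeling is $\sum_{b\in\Pi}(\kappa_b+j_b)$. We put
\[
t_b=j_b+\frac1{\kappa_b+2},
\]
so ports of different colors have different values $t_b$.

Given a supply, let $E_a=B_v\cup\{a\}$ for $v\in V^\circ$ and $a\in\Pi_v$. The supply is \emph{rainbow} if the $p+1$ ports of each $E_a$ have distinct colors. For a rainbow supply, $a\in\Pi^\circ$ and $b\in\Pi$, define
\[
m_a(b)=\prod_{b'\in E_a\setminus\{b\}}\frac1{t_b-t_{b'}}\quad\text{if }b\in E_a,\qquad m_a(b)=0\quad\text{otherwise}.
\]
Let $M$ be the square matrix $(m_a(b))_{a,b\in\Pi^\circ}$.

\begin{lemma}\label{lem:det}
\begin{enumerate}[(a)]
\item A rainbow supply with $\det M\ne0$ is good.
\item For every good supply and every map $\eta\colon V\to\{0,\dots,q-1\}$, there is a labeling of weight at most $3qp^3K$ with $\kappa\equiv\eta\pmod q$ for which the supply is rainbow and $\det M\neq0$.
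\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le i<p$, the sum $\sum_b m_a(b)t_b^i$ is the coefficient of $x^p$ in the Lagrange interpolation of $x^i$ at the $p+1$ points $t_b$, $b\in E_a$. It is therefore zero. Let $X\subseteq V^\circ$ be nonempty and $U=\Pi(X)\cup B(X)$. The vectors $m_a$, $a\in\Pi(X)$, are linearly independent, are supported on $U$, and are orthogonal to the $p$ vectors $(t_b^i)_{b\in U}$, $0\le i<p$. These $p$ vectors are independent, since $t$ takes at least $p+1$ values on $U$. Thus $|\Pi(X)|\le|U|-p$, as required.

(b) First treat the $t_b$ as indeterminates. Put $\mu=K-p$ and $S_a=\Pi\setminus E_a$, so that $|S_a|=\mu-1$. Let $A\subseteq\Pi^\circ$ be nonempty, and let $X$ be the set of owners of its ports. Then
\[
\Big|\bigcup_{a\in A}E_a\Big|\ge|A|+|B(X)\setminus\Pi(X)|\ge|A|+p,
\]
that is, $|A|+|\bigcap_{a\in A}S_a|\le\mu$. By Proposition~\ref{prop:gmmds}, the polynomials $Q_a(x)=\prod_{b\in S_a}(x-t_b)$ are linearly independent. They have degree $\mu-1$, so the $\mu\times\mu$ matrix $(Q_a(t_b))_{a,b\in\Pi^\circ}$ is nonsingular. Since
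\[
Q_a(t_b)=m_a(b)\prod_{b'\in\Pi\setminus\{b\}}(t_b-t_{b'}),
\]
this matrix arises from $M$ by scaling columns. Hence $\det M$ is a nonzero rational function.

Multiply row $a$ of $M$ by the Vandermonde determinant of $(t_b)_{b\in E_a}$. Its entries become polynomials in these variables, of degree at most $p$ in each. The determinant $\Delta$ of the resulting matrix is a nonzero polynomial of degree at most $pd_b$ in $t_b$, where $d_b=|\{a:b\in E_a\}|$.

Next we choose the colors. Form a graph on $V$ by placing, for each $v\in V^\circ$, a clique on $v$ and the owners of $B_v$. Its degree sum is at most $kp(p+1)$, so greedy coloring gives a proper coloring $\chi\colon V\to\nn$ with $\sum_v\chi(v)\le kp(p+1)$. With $\kappa=q\chi+\eta$ the supply is rainbow, and
\[
\sum_{b}\kappa_b\le p\sum_v\kappa(v)\le pqk(p^2+p+1)\le2qp^3K.
\]
A nonzero polynomial cannot vanish on a grid whose size in each direction exceeds its degree in that variable. So we can choose $j_b\in\{0,\dots,pd_b\}$ with $\Delta\ne0$, and then $\det M\neq0$. Finally, $\sum_bj_b\le p(p+1)K\le p^3K$.
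\end{proof}

\subsection{Evaluating the Determinant by a Scan}\label{sec:scan}

Fix a labeling of weight at most $\Lambda K$, where $\Lambda\ge1$ is an integer, and an order $v_1,\dots,v_k$ of $V$ in which every color class is an interval. We encode a realization and a supply by a word with one letter per vertex.

Say that an arc $u\to v$ is \emph{handled} by $v$ if $v$ is a slot, and by $u$ otherwise. Slots are pairwise nonadjacent, so an arc incident with a slot is handled by that slot. A letter at position $i$ specifies the neighborhood of $v_i$ from its list if $v_i$ is a slot. It also contains a set of pairs $(b,v)$, each meaning that $b\in B_v$. We admit only letters satisfying the following conditions.
\begin{itemize}
\item For each pair $(b,v)$, with $u$ the owner of $b$, we have $v\in V^\circ$ and $\kappa(u)\ne\kappa(v)$, the vertices $u$ and $v$ are adjacent, and $u\to v$ is handled by $v_i$.
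\item Two pairs with the same $v$ have ports of different colors.
\item If $v_i$ is a slot, then exactly $p$ pairs have $v=v_i$.
\end{itemize}
These conditions depend only on the letter. The pairs with $v=v_i$ form a subset of $\Pi$, and every other $v$ gets at most one port, owned by $v_i$. So there are at most $n2^K(p+1)^k$ letters at each position. Every realization with a rainbow supply is described by a word.

\begin{lemma}\label{lem:width}
Let $F$ be $\det M$ on words that describe a rainbow supply, and $0$ on all other words. Then $F$ has width $(p\Lambda)^{\cO(K)}$, and the matrices representing it can be constructed in time $(p\Lambda)^{\cO(K)}n^{\cO(1)}$.
\end{lemma}

\begin{proof}
We first recognize the words describing a rainbow supply. Only the sets $B_v$ with $v\in H\setminus R$ need checking, and each of their ports is read at the position of its owner. A scan counts, up to $p$, the ports that each such $v$ has received. It also remembers which vertices have received a port of the current color. It rejects if some vertex receives two ports of one color or does not receive exactly $p$ ports. Since color classes are intervals, this is correct, and it needs $(p+1)^k2^k$ states. It remains to find a function of small width that agrees with $\det M$ on the accepted words.

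Let $\Phi$ be the set of maps $\varphi\colon\Pi^\circ\to\mathbb{Q}$ of the form $\varphi(a)=j'_a+1/(\kappa'_a+2)$, where $j'_a,\kappa'_a\in\nn$ and $\sum_a(j'_a+\kappa'_a)\le\Lambda K$. By~\eqref{eq:count}, $|\Phi|\le(3+3\Lambda)^{2K}$. For every permutation $\sigma$ of $\Pi^\circ$, the map $a\mapsto t_{\sigma(a)}$ belongs to $\Phi$. Thus
\[
\det M=\sum_{\varphi\in\Phi}F_\varphi,\qquad
F_\varphi=\sum_{\sigma:\ t_{\sigma(a)}=\varphi(a)\ \forall a}\operatorname{sgn}(\sigma)\prod_{a\in\Pi^\circ}m_a(\sigma(a)).
\]
In a rainbow supply, each $E_a$ contains at most one $b$ with $t_b=\varphi(a)$. So $F_\varphi$ has at most one nonzero term.

We compute $F_\varphi$ by a scan that visits every incidence $(a,b)$ with $b\in E_a$ once. On reading a pair $(b,v)$ it visits $(a,b)$ for all $a\in\Pi_v$, and at the position of $v\in V^\circ$ it visits $(a,a)$ for all $a\in\Pi_v$. Its state is a set $P\subseteq\Pi^\circ$ of matched rows and a set $P'\subseteq\Pi^\circ$ of matched columns, both initially empty. Fix a linear order on $\Pi^\circ$. An incidence $(a,b)$ is treated as follows.
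\begin{itemize}
\item If $t_b\ne\varphi(a)$, multiply the value by $1/(\varphi(a)-t_b)$.
\item If $t_b=\varphi(a)$, reject when $a\in P$, $b\in P'$ or $b\notin\Pi^\circ$. Otherwise multiply the value by $(-1)^{|\{a'\in P:a'>a\}|+|\{b'\in P':b'>b\}|}$, and add $a$ to $P$ and $b$ to $P'$.
\end{itemize}
At the end, reject unless $P=\Pi^\circ$.

The scan accepts exactly when there is a permutation $\sigma$ with $\sigma(a)\in E_a$ and $t_{\sigma(a)}=\varphi(a)$ for all $a$. The factors of the first kind then multiply to $\prod_am_a(\sigma(a))$. The signs count the inversions in the sequence of matched rows and in the sequence of matched columns, so they multiply to $\operatorname{sgn}(\sigma)$. Hence the scan computes $F_\varphi$, with at most $4^K$ states.

Altogether $F$ has width $(p+1)^k2^k4^K|\Phi|$. Each matrix entry is a product of polynomially many numbers with $\cO(\log(\Lambda K))$ bits, which gives the time bound.
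\end{proof}

By~\eqref{eq:count}, there are $(2\Lambda)^{\cO(K)}$ labelings of weight at most $\Lambda K$, so we can afford to try them all.

\subsection{Algorithm for \PECVC}\label{sec:edge}

Let $R=\{r\}$. If all capacities equal $p$, then~\eqref{eq:cut} says that $\Gamma$ is $p$-edge-connected, but $K=pk$ is too large. The next lemma shows that $K=\cO(k)$ suffices. It relies on $\Gamma$ being simple.

\begin{lemma}\label{lem:cap}
Let $\Gamma$ be a $p$-edge-connected graph on $V$ and let $r\in V$. There are capacities with $c_r=p$ and $\sum_vc_v\le37k$ such that~\eqref{eq:cut} holds for $R=\{r\}$.
\end{lemma}

\begin{proof}
The constant capacities $c_v=p$ satisfy~\eqref{eq:cut}, which settles the case $p\le4$. For $p\ge5$, let $c$ be a componentwise minimal integer vector satisfying~\eqref{eq:cut}, $c_r=p$ and $4\le c_v\le p$. Put $T=\{v\ne r:c_v>4\}$ and $c(Z)=\sum_{v\in Z}c_v$. It suffices to show that $c(T)\le32k$.

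A \emph{biset} is a pair $P=(L,L^+)$ with $\emptyset\ne L\subseteq L^+\subseteq V\setminus\{r\}$. Its \emph{boundary} is $Z(P)=L^+\setminus L$, and its \emph{cost} is
\[
g(P)=c(Z(P))+e(L,V\setminus L^+).
\]
Since $c_r=p$, condition~\eqref{eq:cut} is equivalent to all bisets having cost at least $p$. Call a biset \emph{tight} if its cost is $p$. By minimality of $c$, every vertex of $T$ lies in the boundary of a tight biset.

\medskip\noindent\emph{Uncrossing.}
Intersection, union and containment of bisets are taken componentwise. Let $P_1,P_2$ be tight with $L_1\cap L_2\neq\emptyset$. Every vertex lies in as many of $Z(P_1),Z(P_2)$ as of $Z(P_1\cap P_2),Z(P_1\cup P_2)$. For every ordered pair $(x,y)$ of vertices, the indicator of ``$x\in L$ and $y\notin L^+$'' is submodular. Hence $g(P_1\cap P_2)+g(P_1\cup P_2)\le2p$, and both of these bisets are tight.

Among all sequences of $|T|$ tight bisets whose boundaries cover $T$, take one maximizing $\sum(|L|+|L^+|)^2$. Any two of its members with $L_1\cap L_2\neq\emptyset$ are comparable, since otherwise replacing them by their intersection and union would increase the sum. Discard the members with empty boundary, and call the remaining family $\mathcal L$.

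Let $P=(L,L^+)\in\mathcal L$ and $z=|Z(P)|$. Then $1\le z\le p/4$. If $|L|\le p-z$, then, as $\Gamma$ is simple and has minimum degree at least $p$,
\[
e(L,V\setminus L^+)\ge|L|\,(p-z-|L|+1)\ge p-z .
\]
This would give $g(P)\ge4z+p-z>p$. So $|L|>p-z>p/4$.

\medskip\noindent\emph{Splitting $\mathcal L$ into chains.}
We empty $\mathcal L$ in rounds. In each round, pick a minimal remaining biset $P=(L,L^+)$, and remove every remaining $P_1\supseteq P$ with $|L_1\setminus L|\le p/4$. The removed bisets form a chain from $P$ to a largest member $P_*=(L_*,L_*^+)$. Their boundaries lie in $Z(P)\cup Z(P_*)\cup U$, where $U=L_*\setminus L^+$.

A vertex of $U$ has at most $|L_*\setminus L|+|Z(P_*)|\le p/2$ neighbors in $L_*^+\setminus L$. So it has at least $p/2$ neighbors in $L$ or outside $L_*^+$, and
\[
c(U)\le p|U|\le2\big(e(L,V\setminus L^+)+e(L_*,V\setminus L_*^+)\big).
\]
The union of the boundaries removed in one round therefore has capacity at most $2g(P)+2g(P_*)=4p$.

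It remains to count the rounds. The sets $L$ of the picked bisets form a laminar family. Each has more than $p/4$ elements, and any two nested ones differ by more than $p/4$ elements. In the forest of this family, every node with at most one child thus has more than $p/4$ elements that lie in none of its children. These element sets are disjoint, so there are at most $4k/p$ such nodes. The other nodes are fewer than the leaves. Hence there are at most $8k/p$ rounds, and $c(T)\le32k$.
\end{proof}

\ThmEdge*

\begin{proof}
Consider a list instance from Lemma~\ref{lem:list}. Fix $r\in H$, $R=\{r\}$ and $\Lambda=3p^3$. Try all capacity vectors with $c_r=p$ and $K\le37k$, and all labelings of weight at most $\Lambda K$. For each choice, order $V$ by color and use Lemmas~\ref{lem:width} and~\ref{lem:basis} to test whether $F$ is nonzero on some word. Answer yes if one of the tests succeeds. There are $p^{\cO(k)}$ choices, and each takes time $p^{\cO(k)}n^{\cO(1)}$.

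If a test succeeds, some realization satisfies~\eqref{eq:cut} by Lemmas~\ref{lem:det}(a) and~\ref{lem:supply}. Then $e(X,V\setminus X)\ge p$ for all nonempty $X\subseteq V\setminus\{r\}$, so this realization is $p$-edge-connected. Conversely, let $\Gamma$ be a $p$-edge-connected realization. Lemma~\ref{lem:cap} gives capacities, Lemma~\ref{lem:supply} gives a good supply, and Lemma~\ref{lem:det}(b) with $q=1$ gives a labeling for which the test succeeds.
\end{proof}

\subsection{Algorithm for \PVCVC}\label{sec:vertex}

Now let $R$ be any set of $p$ vertices of $H$ and let all capacities be $1$. Then $K=k$, and~\eqref{eq:cut} says that $|N(X)|\ge p$ for all nonempty $X\subseteq V\setminus R$. A \emph{root pair} is a pair of nonadjacent vertices of $R$; these pairs are the same in all realizations. A \emph{linkage} for a root pair is a set of $p$ internally disjoint paths between its two vertices. We use the following form of Even's test~\cite{Even}.

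\begin{lemma}\label{lem:even}
A realization $\Gamma$ is $p$-connected if and only if it satisfies~\eqref{eq:cut} and has a linkage for every root pair.
\end{lemma}

\begin{proof}
Let $\Gamma$ be $p$-connected. The linkages exist by Menger's theorem. For nonempty $X\subseteq V\setminus R$, the set $N(X)$ either contains $R$ or separates $\Gamma$, so $|N(X)|\ge p$.

Conversely, note that $k>p$, and suppose that $\Gamma-Z$ is disconnected with $|Z|<p$. By~\eqref{eq:cut}, every component of $\Gamma-Z$ meets $R$. So $Z$ separates a root pair, which then has no linkage.
\end{proof}

Tracking all the linkages at all vertices would take $2^{\cO(p^2k)}$ states. We show that they can be chosen so that only few of their edges have to be remembered at any time.

\begin{lemma}\label{lem:sep}
Let $\Gamma$ be $p$-connected, and let $J$ be a minimal induced subgraph that contains $R$ and a linkage for every root pair. Every $U\subseteq V(J)$ can be partitioned into sets $T,U_1,U_2$ such that $|T|\le p^2+p$, $|U_1|,|U_2|\le\frac34|U|$, and no edge joins $U_1$ to $U_2$.
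\end{lemma}

\begin{proof}
All neighborhoods are taken in $J$. We first find a set $T'$ of at most $p^2+p$ vertices such that each component of $J-T'$ contains at most $\frac34|U|$ vertices of $U$.

Let $v\in V(J)\setminus R$. By minimality and Menger's theorem, $v$ lies in a set $Z$ of $p$ vertices that separates some root pair. No smaller set separates this pair, so both components of $J-Z$ that meet the pair have neighborhood $Z$. Let $A_v$ be one of the two with $|A_v\cap U|\le|U|/2$. Name the pair $a_v,b_v$ so that $a_v\in A_v$ and $b_v\notin N[A_v]$.

Fix $a\in R$. List the sets $A_v$ with $a_v=a$, and let $S_i$ be the union of the first $i$ of them. We claim that $|N(S_i)|\le p$. This holds for $i=1$. If $S_{i+1}=S_i\cup A_v$, then $N(S_i\cap A_v)$ separates $a$ from $b_v$ and so has at least $p$ vertices. By submodularity, $|N(S_{i+1})|\le p+p-p$.

Suppose that, for some $a$, some $S_i$ contains more than $|U|/4$ vertices of $U$. The first such $S_i$ contains at most $\frac34|U|$ of them, and we take $T'=N(S_i)$. Otherwise, let $S^a$ be the union of the whole list for $a$, and take $T'=R\cup\bigcup_{a\in R}N(S^a)$. Every $v\notin T'$ lies in $N(A_v)\subseteq N[S^{a_v}]$, and hence in $S^{a_v}$. So does its whole component in $J-T'$, which therefore contains at most $|U|/4$ vertices of $U$.

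Put $T=T'\cap U$. The components of $J-T'$ split $U\setminus T$ into parts. If some part has size at least $|U|/4$, let it be $U_1$. Otherwise add parts to $U_1$ until $|U_1|\ge|U|/4$ or none is left. Let $U_2$ be the rest.
\end{proof}

Define
\[
h=\lceil\log_{4/3}p^2\rceil,\qquad q=2^{h+1},\qquad z=2k+2hp^2(p^2+p).
\]
Thus $q=p^{\cO(1)}$ and $z=\cO(k+p^4\log p)$. Given one linkage for each root pair, we count edges with multiplicity, once for each linkage using them. Every vertex is then incident with at most $2p^2$ linkage edges. Indeed, it has $p$ edges in each of the at most $p-1$ linkages of which it is an end, and at most two in each of the at most $\binom p2$ others.

\begin{lemma}\label{lem:order}
If $\Gamma$ is $p$-connected, then there are linkages for all root pairs and a map $\eta\colon V\to\{0,\dots,q-1\}$ with the following property. In every order of $V$ along which $\eta$ is nondecreasing, at most $z$ linkage edges leave any prefix.
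\end{lemma}

\begin{proof}
Choose the linkages in the graph $J$ of Lemma~\ref{lem:sep}. Build a binary tree recursively, starting from $U=V(J)$. If $|U|\le k/p^2$, create a leaf that stores $U$. Otherwise apply Lemma~\ref{lem:sep}, create a node that stores $T$, and recurse on $U_1$ and $U_2$. The tree has depth at most $h$, and so at most $q-1$ nodes. Number them $0,1,\dots$ in preorder. Let $\eta(v)$ be the number of the node storing $v$, and let $\eta(v)=q-1$ for $v\notin V(J)$.

Consider a prefix, and let $\nu$ be the value of $\eta$ at its last vertex. If $\nu=q-1$, no linkage edge leaves the prefix. Otherwise, let $xy$ be a linkage edge with $x$ inside the prefix and $y$ outside. Then $\eta(x)\le\nu\le\eta(y)$. Since $x$ and $y$ are adjacent, the nodes storing them lie on a common root-to-leaf path, so $\eta(y)$ is in the subtree of $\eta(x)$. Subtrees are intervals in preorder, so $\nu$ is in that subtree too. Thus $x$ is stored on the path from the root to $\nu$. This path stores at most $h(p^2+p)+k/p^2$ vertices, each incident with at most $2p^2$ linkage edges.
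\end{proof}

\ThmVertex*

\begin{proof}
Consider a list instance, with $R$ and the capacities as above. Put $\Lambda=3qp^3$ and try all $p^{\cO(k)}$ labelings of weight at most $\Lambda k$. For each, order $V$ lexicographically by $(\kappa(v)\bmod q,\ \kappa(v))$. Color classes are intervals, so Lemma~\ref{lem:width} gives a function $F$ of width $p^{\cO(k)}$.

\medskip\noindent\emph{Encoding the linkages.}
Orient every root pair as $\pi=(a,b)$. We add two items to the letter of $v_i$.
\begin{itemize}
\item For each $\pi=(a,b)$, a declared in-degree and out-degree of $v_i$. These must be $(0,p)$ if $v_i=a$, $(p,0)$ if $v_i=b$, and $(0,0)$ or $(1,1)$ otherwise.
\item A set of at most $2p^2$ \emph{marked arcs} $(u\to v,\pi)$, where $uv$ is an edge and $u\to v$ is handled by $v_i$.
\end{itemize}
There are at most $kp^2$ candidates for a marked arc, and $z\ge\max\{2k,2p^2\}$. By~\eqref{eq:count}, the alphabets grow by a factor $p^{\cO(z)}$. We let $F$ ignore the new items.

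A second scan keeps an integer vector, initially zero, with coordinates $(v,\pi,\mathrm{in})$ and $(v,\pi,\mathrm{out})$. At position $i$ it adds the declared degrees of $v_i$ to the corresponding coordinates. For each marked arc $(u\to v,\pi)$ of the letter, it subtracts $1$ from $(u,\pi,\mathrm{out})$ and from $(v,\pi,\mathrm{in})$. It rejects if the $\ell_1$-norm of the vector exceeds $z$ after some letter, or if the final vector is nonzero. Otherwise its value $F'$ is $1$. The vector has at most $kp^2$ coordinates. Splitting it into positive and negative parts and using~\eqref{eq:count}, we see that there are at most $(3+3p^2)^z$ states.

So $FF'$ has width $p^{\cO(z)}$. We answer yes if, for some labeling, Lemma~\ref{lem:basis} finds that $FF'$ is nonzero on some word. The total time is $p^{\cO(z)}n^{\cO(1)}$.

\medskip\noindent\emph{Correctness.}
Suppose that $FF'\ne0$ on a word, and let $\Gamma$ be its realization. Lemmas~\ref{lem:det}(a) and~\ref{lem:supply} give~\eqref{eq:cut}. For each $\pi=(a,b)$, the arcs marked with $\pi$ have the declared degrees. Following them from $a$ yields $p$ internally disjoint paths to $b$. By Lemma~\ref{lem:even}, $\Gamma$ is $p$-connected.

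Conversely, let $\Gamma$ be a $p$-connected realization. Take linkages and $\eta$ from Lemma~\ref{lem:order}, and a good supply from Lemmas~\ref{lem:even} and~\ref{lem:supply}. Lemma~\ref{lem:det}(b) gives a labeling with $\kappa\equiv\eta\pmod q$, and $\eta$ is nondecreasing along the order that we use for this labeling. Consider the word describing $\Gamma$, the supply, and the linkages directed from $a$ to $b$. It has $F\ne0$.

A marked arc contributes $+1$ to one coordinate at each of its ends when that end is read. It contributes $-1$ to both coordinates when the end handling it is read. Its net contribution is therefore zero unless exactly one end has been read, and then it has norm at most $1$. By Lemma~\ref{lem:order} the norm of the vector never exceeds $z$, and the final vector is zero. Hence $F'=1$.
\end{proof}

\section{Hardness proofs}\label{sec:hard}

We use \emph{detecting families}.

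\begin{proposition}[\cite{Lindstrom,CM}]\label{prop:detect}
For $p\ge2$ one can construct, in time polynomial in $p$, a family of $\cO(p/\log p)$ subsets of $[p]$ such that every $x\in\{0,1\}^p$ is determined by its sums $\sum_{i\in S}x_i$ over the members $S$ of the family.
\end{proposition}

\begin{lemma}\label{lem:red}
Given an instance of \textsc{Binary CSP} and $2\le p\le\min\{m,d\}$, one can construct in time $(md)^{\cO(1)}$ a graph $G$ and an integer $k=\cO(m\log d/\log p)$ with the following properties. If the instance is satisfiable, then $G$ has a $p$-connected vertex cover of size $k$. Otherwise $G$ has no $p$-edge-connected vertex cover of size at most $k$.
\end{lemma}

\begin{proof}
An \emph{option} is a constraint together with one of its allowed pairs. For each variable, order the constraints containing it and join consecutive ones by a \emph{link}. The instance is satisfiable if and only if we can choose one option per constraint so that the two ends of every link agree on its variable.

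The links form a multigraph on the constraints, with at most $2m$ edges and maximum degree at most $4$. Split it greedily into seven matchings, and cut these into at most $2m/p+7$ \emph{batches} of at most $p$ links each. Write the domain values with $\lceil\log d\rceil$ bits. For every batch and every bit position, apply Proposition~\ref{prop:detect} to the links of the batch, padding with zeros if necessary. Each resulting nonempty set $S$ of links, together with its bit position, is a \emph{test}. There are $\cO(m\log d/\log p)$ tests.

Given one option per constraint, let $x_e$ and $y_e$ be the bits, at the position of the test, that the first and second ends of a link $e$ assign to its variable. By Proposition~\ref{prop:detect}, the ends of all links agree if and only if $\sum_{e\in S}x_e=\sum_{e\in S}y_e$ for every test.

We express this as a covering problem. For each constraint, create an element of \emph{demand} $1$ that is covered by the options of that constraint. For each test $S$, create elements $S^+$ and $S^-$, both of demand $|S|$. A constraint is an end of at most one link in $S$. If it is a first end, its options with bit $1$ cover $S^+$ and its other options cover $S^-$. If it is a second end, its options with bit $0$ cover $S^+$ and its other options cover $S^-$. With one option per constraint, $S^\pm$ is covered $|S|\pm\sum_{e\in S}(x_e-y_e)$ times. So the instance is satisfiable if and only if at most $m$ options meet all demands.

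Let $U$ be the set of elements. The graph $G$ consists of a clique $C$ on $p+1$ vertices, the elements, and the options. Join each option to all of $C$ and to the elements it covers. Join an element of demand $\delta$ to $p-\delta$ vertices of $C$. Attach a pendant vertex to every vertex of $C\cup U$, and put $k=|C|+|U|+m=\cO(m\log d/\log p)$.

If $m$ options meet all demands, they form a vertex cover together with $C\cup U$. It is $p$-connected, since it is obtained from $C$ by adding first the options and then the elements, each with at least $p$ neighbors. Conversely, a $p$-edge-connected vertex cover contains no pendant vertex, and so it contains $C\cup U$. If its size is at most $k$, it contains at most $m$ options. These meet all demands, because every element has at least $p$ neighbors in the cover.
\end{proof}

\ThmLower*

\begin{proof}
(a) Finding a clique of size $r$ in a graph on $d$ vertices is an instance of \textsc{Binary CSP} with $m=\binom r2$, and we may assume $m,d\ge p$. With Lemma~\ref{lem:red}, the assumed algorithm solves it in time $2^{o(k)}(md)^{\cO(1)}$, where $k=\cO(m\log d)$. For each $m$, the first factor is at most $d$ once $d$ exceeds a computable function of $m$. So \textsc{Clique} is fixed-parameter tractable.

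(b) If $d<m$ or $m=1$, use exhaustive search. Otherwise apply Lemma~\ref{lem:red} with $p=m$. The running time is $f(m)\,d^{\cO(m/\log m)\cdot o(\log m)}(md)^{\cO(1)}=f'(m)d^{o(m)}$.
\end{proof}

Finally, we bound the number of partial solutions that a representative set must retain.

\begin{proposition}\label{prop:rep}
Let $k\ge3p+2$. There are a graph $G$, a vertex cover $H$, and disjoint sets $A_1,\dots,A_D,B_1,\dots,B_D$ outside $H$, with $D\ge(p+1)^{k-3p-1}/(pk)$, such that the following holds. The graph $G[H\cup A_i\cup B_j]$ has $k$ vertices, is $p$-connected if $i=j$, and is not $p$-edge-connected if $i\neq j$.
\end{proposition}

\begin{proof}
Let $H$ consist of a clique $C$ on $p+1$ vertices and a set $U$ of $k-3p-1$ vertices with no neighbors in $H$. Let $x^1,\dots,x^D$ be the vectors in $\{0,\dots,p\}^U$ with the most frequent coordinate sum. Each of $A_i$ and $B_i$ consists of $p$ new vertices adjacent to all of $C$. Join $u\in U$ to $x^i_u$ vertices of $A_i$ and to $p-x^i_u$ vertices of $B_i$. For $i=j$ the graph is $p$-connected, as in Lemma~\ref{lem:red}. For $i\ne j$ some $u$ has $x^i_u<x^j_u$, and this vertex has degree less than $p$.
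\end{proof}

Thus none of the partial solutions $A_i$ can be discarded in favor of the others.

\section{Conclusions}\label{sec:conc}

We have solved \PECVC{} in time $2^{\cO(k\log p)}n^{\cO(1)}$ for all $p$, and \PVCVC{} within the same bound for $k\ge p^4\log p$. The main question left open is whether the second result holds for all $p$. Our determinant has no such restriction; the extra term comes only from the linkages between the roots.

We also do not know whether the necessity of the factor $\log p$ follows from FPT $\ne$ W[1] alone. Lastly, our algorithms use exponential space and have large constants in the exponent. It would be interesting to find the best base of the exponential for small values of $p$.

\end{document}
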